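\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TC}{{\sf TC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\wX}{\widetilde{X}}

\begin{document}

\title[Minimal topological complexity]{A short proof that spaces of minimal topological complexity are odd spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of the theorem of Grant, Lupton and Oprea that a CW complex of finite type and topological complexity $1$ has the homotopy type of an odd-dimensional sphere. The same proof applies when $\TC_n(X)=n-1$ for any $n\geq 2$, with no nilpotence hypothesis.
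\end{abstract}

\maketitle

\section{Introduction}

Farber's \emph{topological complexity} $\TC(X)$ measures how many continuous rules are needed to choose a path between any two points of a space $X$ \cite{Far03}. We normalize both $\TC(X)$ and the Lusternik-Schnirelmann category $\cat(X)$ so that they vanish on contractible spaces. Grant, Lupton and Oprea determined the spaces on which $\TC$ takes its smallest positive value \cite[Th.1]{GLO13}. Our purpose is to give a simpler proof of their result.

\begin{introtheorem}[Grant--Lupton--Oprea]\label{main}
A path-connected CW complex $X$ of finite type with $\TC(X)=1$ has the homotopy type of an odd-dimensional sphere.
\end{introtheorem}

Rudyak's \emph{higher topological complexity} $\TC_n(X)$ \cite{Rud10} agrees with $\TC(X)$ for $n=2$, and is at least $n-1$ unless $X$ is contractible. Suppose that $X$ is of finite type and $\TC_n(X)=n-1$. By \cite[Th.3.4]{GLO13}, $\pi_1(X)$ is torsion-free, $X$ is acyclic or an odd-dimensional homology sphere, and $X$ is a homotopy sphere if it is nilpotent or a co-H-space. Rudyak \cite{Rud24} reduced the possible exceptions to homology circles with fundamental group $\Z$, and left open whether any occur. Our argument does not depend on $n$, and it gives the following statement, which contains all of these results.

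\begin{introtheorem}[Corollary~\ref{cor: main}]\label{main:higher}
A path-connected CW complex $X$ of finite type with $\TC_n(X)=n-1$, for some $n\geq 2$, has the homotopy type of an odd-dimensional sphere.
\end{introtheorem}

Odd-dimensional spheres do satisfy $\TC_n=n-1$ for every $n\geq 2$ (\cite[Th.8]{Far03}, \cite[Sec.4]{Rud10}), so this is a characterization. If $X$ is not simply connected, we will not need the finite type hypothesis either.

The proof of Theorem~\ref{main} in \cite{GLO13} has three stages. A calculation with zero-divisors over every field determines the homology of $X$. Next, $X$ is a co-H-space, so $\pi_1(X)$ is free, and hence is trivial or $\Z$. In the latter case, a theorem of Iwase, Saito and Sumi \cite{ISS} on the homology of the universal cover $\wX$ of a co-H-space shows that $\wX$ is contractible. The results for $n\geq 3$ also use the category weight of Bockstein classes and Dror's Whitehead theorem for nilpotent spaces \cite{Dror}. To these, \cite{Rud24} adds the Berstein--Schwarz class and the Stallings--Swan theorem.

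We replace these stages by one construction. We choose a map $S^r\to X$, and pull the local motion planners back to $\wX\times (S^r)^{n-1}$. A single cup product on that space controls both the cohomology of $\wX$ and the size of $\pi_1(X)$. The tools are textbook ones, and all coefficients are constant. In particular, we use nothing about co-H-spaces, category weight or nilpotent spaces.

The cup product principle involved is due to Schwarz \cite{Sv66}, and was applied to $\TC$ by Farber. The idea of pulling back along a product of maps into $X$ comes from two later papers of Grant, Lupton and Oprea \cite{GLO15a,GLO15b}, which are the closest earlier work in method. When $\pi_1(X)\cong\Z$, their mapping theorem \cite[Th.1]{GLO15a} gives $\cat(\wX\times S^1\times X^{n-2})\leq\TC_n(X)$. With a cup-length estimate, this could be substituted for \cite{ISS}. Combined with \cite{GLO13,Rud24}, it would also yield Theorem~\ref{main:higher}, although we have not seen this recorded. That route retains all the earlier stages, because it requires the fundamental group to be known in advance. Our contribution is to show that the pullback makes those stages unnecessary as well.

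Section~\ref{sec: Prelim} fixes notation and proves the one proposition that we need. Section~\ref{sec: main} deduces the theorems from it.

\section{Definitions and a Preliminary Result}\label{sec: Prelim}

Throughout, $X$ is a path-connected CW complex and $n\geq 2$. \emph{Finite type} means that there are finitely many cells in each dimension. Let $PX$ be the free path space, and let $P_n\colon PX\to X^n$ evaluate a path at the times $0,\frac{1}{n-1},\dots,1$. Then $\TC_n(X)$ is the least $k$ such that $X^n$ is a union of $k+1$ open sets over each of which $P_n$ has a section. Thus the inequality $\TC_n(X)\leq n-1$ provides an open cover
\begin{equation}\label{eq: cover}
X^n=U_1\cup\dots\cup U_n,\qquad\text{with } p_1|_{U_i}\simeq\dots\simeq p_n|_{U_i}\text{ for each } i,
\end{equation}
where $p_j\colon X^n\to X$ are the projections.

We use singular homology and cohomology. The letter $R$ denotes a non-zero commutative coefficient ring, and $s\in H^r(S^r;R)$ is the standard generator. For covering spaces and for the theorems of Hurewicz, Whitehead, K\"unneth and universal coefficients, see \cite{Hat}. Lifting to relative classes and taking their cup product gives the familiar principle:
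\begin{itemize}
\item[($*$)] If cohomology classes $c_1,\dots,c_k$ vanish on open sets $V_1,\dots,V_k$ respectively, then $c_1\cdots c_k$ vanishes on $V_1\cup\dots\cup V_k$.
\end{itemize}

Let $q\colon\wX\to X$ be the universal cover, with deck group $G=\pi_1(X)$. Given a map $f\colon S^r\to X$ with $r\geq 1$, form the pullback
\[
\begin{CD}
E @>{\alpha}>> \wX\\
@V{\beta}VV @VV{q}V\\
S^r @>{f}>> X.
\end{CD}
\]
The group $G$ acts transitively on each fibre of the covering $\beta$, and hence on the set of components of $E$.

\begin{proposition}\label{prop: key}
Suppose that $\TC_n(X)\leq n-1$, and that $\beta^*s=\alpha^*a$ for some $a\in H^r(\wX;R)$. Then:
\begin{itemize}
\item[(i)] $\alpha^*\colon H^*(\wX;R)\to H^*(E;R)$ is injective; and
\item[(ii)] $E$ has only finitely many components.
\end{itemize}
\end{proposition}

\begin{proof}
All coefficients are in $R$. Let $Z=\wX\times(S^r)^{n-1}$, with projections $y,z_2,\dots,z_n$ and with $G$ acting on the first factor. Pull back \eqref{eq: cover} along $q\times f\times\dots\times f$ to obtain a cover of $Z$ by $G$-invariant open sets $W_1,\dots,W_n$. On $W_i$ we have a $G$-invariant homotopy $qy\simeq fz_j$, for each $j\geq 2$. Its lift starting at $y$ is equivariant, by uniqueness of path lifting, and ends at a map $y'$ with $qy'=fz_j$. So we have an equivariant map
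\[
h_{ij}=(y',z_j)\colon W_i\to E,\qquad\text{with}\quad \alpha h_{ij}\simeq y|_{W_i}\quad\text{and}\quad \beta h_{ij}=z_j|_{W_i}.
\]
Write $s_j=z_j^*s$. The restriction of $s_j-y^*a$ to $W_j$ is $h_{jj}^*(\beta^*s-\alpha^*a)=0$. By ($*$), the class
\[
w=(s_2-y^*a)\cdots(s_n-y^*a)\in H^*(Z)
\]
vanishes on $B=W_2\cup\dots\cup W_n$.

(i) Suppose that $\alpha^*u=0$. The restriction of $y^*u$ to $W_1$ is $h_{12}^*\alpha^*u=0$, so $(y^*u)\,w=0$ by ($*$). By the K\"unneth theorem, $H^*(Z)$ is a free $H^*(\wX)$-module on the square-free monomials in $s_2,\dots,s_n$. (This needs no finiteness condition on $\wX$, as the cohomology of $(S^r)^{n-1}$ is free of finite rank.) The coefficient of $s_2\cdots s_n$ in $(y^*u)\,w$ is $u$. Hence $u=0$.

(ii) Let $\tau\in H_*(Z)$ be the fundamental class of a slice $\{\mathrm{pt}\}\times(S^r)^{n-1}$. It is $G$-invariant, because $\wX$ is path-connected. Since $y^*a$ vanishes on the slice, $\langle w,\tau\rangle=\pm1$. But $w$ vanishes on $B$, so $\tau$ does not come from $H_*(B)$. Its image in $H_*(Z,B)$ is therefore non-zero and $G$-invariant. Now $W_1$ is the disjoint union of the open sets $V_K=h_{12}^{-1}(K)$, where $K$ runs over the components of $E$. Excision gives
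\[
H_*(Z,B)\cong H_*(W_1,W_1\cap B)=\bigoplus_K H_*(V_K,V_K\cap B).
\]
The group $G$ permutes the summands transitively, so a non-zero invariant element has a non-zero coordinate in every one of them. As the sum is direct, there are only finitely many $K$.
\end{proof}

\section{Spaces whose (higher) topological complexity is minimal}\label{sec: main}

\begin{theorem}\label{thm: main}
Let $X$ be a non-contractible, path-connected CW complex such that $\TC_n(X)\leq n-1$ for some $n\geq 2$.
\begin{itemize}
\item[(A)] If $X$ is simply connected and of finite type, then $X\simeq S^r$ with $r$ odd.
\item[(B)] If $X$ is not simply connected, then $X\simeq S^1$.
\end{itemize}
\end{theorem}

\begin{proof}
(A) The first non-zero homotopy group $\pi_r(X)\cong H_r(X;\Z)$ is finitely generated. Choose a non-zero cyclic direct summand, and identify it with the ring $R=\Z$ or $R=\Z/m$. Let $f\colon S^r\to X$ represent $1\in R$, and let $a\in H^r(X;R)=\Hom(H_r(X;\Z),R)$ be the projection onto the summand. Then $f^*a=s$. Here $E=S^r$ and $\alpha=f$, so Proposition~\ref{prop: key}(i) shows that the surjection
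\[
f^*\colon H^*(X;R)\to H^*(S^r;R)
\]
is an isomorphism. In particular $H^{r+1}(X;R)=0$. This group contains $\Ext_\Z(R,R)$ by universal coefficients, and so $R=\Z$. The mapping cone of $f$ is thus of finite type with trivial reduced integral cohomology, and hence is acyclic. By Whitehead's theorem, $f$ is a homotopy equivalence.

Even values of $r$ are excluded as in \cite{Far03,Rud10}. With $a_j=p_j^*a$, each class $a_j-a_1$ vanishes on every $U_i$. If $r$ were even, we would have
\[
(a_2-a_1)^2(a_3-a_1)\cdots(a_n-a_1)=-2\,a_1\cdots a_n\neq0,
\]
contrary to ($*$).

(B) Let $f\colon S^1\to X$ represent an element $g\in G$ of infinite or prime order. The components of $E$ correspond to the cosets of $\langle g\rangle$. If $g$ has infinite order, they are lines, and we let $R$ be any field. If $g$ has prime order $p$, they are circles that cover $S^1$ with degree $p$, and we let $R=\Z/p$. In either case $\beta^*s=0$, so Proposition~\ref{prop: key} applies with $a=0$. Since $E$ is one-dimensional, $\wX$ is simply connected and $R$ is a field, it gives
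\begin{equation}\label{eq: acyclic}
\widetilde H_*(\wX;R)=0\qquad\text{and}\qquad [G:\langle g\rangle]<\infty.
\end{equation}
Two classical arguments now finish the proof.

First, $G$ is torsion-free. For suppose that $g$ has prime order $p$, and put $Y=\wX/\langle g\rangle$. By \eqref{eq: acyclic}, the mod $p$ cellular chains of $\wX$ form a free resolution of $\Z/p$ over the mod $p$ group algebra of $\langle g\rangle$. The classifying map $Y\to K(\Z/p,1)$ is therefore an isomorphism in mod $p$ cohomology, and so some $c\in H^2(Y;\Z/p)$ has $c^n\neq0$ \cite[Ex.3.41]{Hat}. On the other hand, fix $x_0\in X$. The $n$ open sets $\{x\mid(x,x_0,\dots,x_0)\in U_i\}$ cover $X$, and each contracts in $X$ to $x_0$. Lifting the contractions deforms their preimages in $Y$ into a discrete fibre. Thus $c$ vanishes on each preimage, and ($*$) gives $c^n=0$, a contradiction.

Consequently $G$ has an element $g$ of infinite order, and \eqref{eq: acyclic} holds for every field. Then $\wX$ is acyclic \cite[Cor.3A.7]{Hat}, hence contractible, and $X$ is a $K(G,1)$.

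Second, $G$ is cyclic. Indeed, by \eqref{eq: acyclic} it has an infinite cyclic normal subgroup $N$ of some finite index $m$. For $1\neq x\in G$, conjugation by $x$ fixes the non-trivial element $x^m$ of $N\cong\Z$, and so fixes all of $N$. Thus $N$ is central. The transfer homomorphism to a central subgroup of index $m$ is the map $x\mapsto x^m$ \cite[10.1.3]{Rob}, and this embeds the torsion-free group $G$ in $N$. Hence $G\cong\Z$ and $X\simeq S^1$.
\end{proof}

\begin{corollary}\label{cor: main}
If a path-connected CW complex $X$ of finite type satisfies $\TC(X)=1$, or more generally $\TC_n(X)=n-1$ for some $n\geq2$, then it has the homotopy type of an odd-dimensional sphere.
\end{corollary}

\begin{proof}
A contractible space has $\TC_n=0$, so Theorem~\ref{thm: main} applies.
\end{proof}

\begin{remark}
For Theorem~\ref{main} alone, one may shorten (B) further by quoting, as in \cite{GLO13}, that a space of category one has free fundamental group. A free group is torsion-free, and is cyclic if it has a cyclic subgroup of finite index. Thus \eqref{eq: acyclic}, for $g$ of infinite order, gives $X\simeq S^1$ at once.
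\end{remark}

\begin{remark}
Some finiteness hypothesis is needed in (A). The rational sphere $K(\Q,3)$ is a suspension, so it has category one. It is also an H-space, and $\TC=\cat$ for connected CW H-spaces \cite{LuSc13}. Hence $\TC\big(K(\Q,3)\big)=1$.
\end{remark}

\end{document}
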